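# Minimum energy wave packets and the sign of the Feynman path centroid density

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low temperature behavior of the Feynman path centroid density without assuming a positive path weight. The Hamiltonian may include magnetic fields, spin and coupled electronic states. At every centroid position, the decay of the density is bounded by the energy of the minimum energy wave packet, a pure state. This bound can be strictly stronger than the one given by the Legendre transform of the ground state energy. If the levels containing these wave packets cross transversally, the bound is attained at almost every position. There we obtain a complete asymptotic expansion and the sign of the density, both with and without time reversal symmetry. The centroid density can be negative on open regions, the zero temperature effective classical potential can be nonconvex, and the fixed centroid density matrix can converge to an excited state or to a mixture.

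## I. INTRODUCTION

The effective classical potential (ECP) of Feynman and Hibbs [1] is the free energy of paths with a fixed centroid. It underlies variational approximations [2], quantum transition state theory [3] and centroid molecular dynamics [4].

Ramírez and López-Ciudad [5] gave this quantity a Schrödinger formulation, for distinguishable particles in a scalar potential. The centroid density is the inverse Laplace transform of the partition function under a constant force. They argued that, as $T\to0$, the ECP becomes the energy of the *minimum energy wave packet* (MEWP), the state of least energy with a given mean position. The MEWP is then the ground state under a suitable force, and the normalized *static-force response* (SFR) density matrix becomes its projector. The argument uses the concentration of a probability density whose variance vanishes.

Positivity is also the basis of the closest rigorous results. The constraint effective potential of scalar field theory converges to a convex Legendre transform [6]. Schmidt [7] recently proved a local limit theorem for Feynman–Kac measures, and the convergence of conditioned Brownian motion to a ground state diffusion. For matrices coupled to a single force, Stahl's theorem [8] makes the inverse Laplace transform positive. Centroid methods have also been formulated for quantum statistics [9] and for nonadiabatic systems [10], where the path weight has a phase. With several forces, transforms of this type need not be positive [11], and a small variance then says nothing about the value at a point.

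Without positivity there are two candidates for the limit: the minimum energy over pure states, and the minimum over mixtures, which is the Legendre transform. They are the analogues of the Levy and Lieb functionals [12], and they differ in general. Pure state minimizers are known to be excited states in some cases [13]. We know of no result that identifies the low temperature centroid density in this situation.

We show that the path integral selects the *pure state* minimum, and we determine the sign and the prefactor. The idea of integrating over state vectors comes from Nelson's formula for the Weyl calculus of finite Hermitian matrices [14]. Here it is combined with a Birman–Schwinger reduction, which handles unbounded operators with exponentially small errors.

Section II contains the theory. Sections II A and II B give the definitions, and Sec. II C reduces the problem to a finite dimensional integral. Sections II D–F derive the general bound, the asymptotic expansion and its range of validity. Section III applies the results to four classes of systems, and Sec. IV is a summary. The appendices complete the proofs.

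## II. THEORY

### A. Hamiltonian and minimum energy wave packets

We use mass weighted coordinates $x\in\mathbb R^d$ and set $\hbar=1$. Wave functions take values in an internal Hilbert space, which may describe spin or antisymmetrized electrons. The Hamiltonian $H$ is defined by the closed, densely defined form

$$h[\psi]=\tfrac12\|(-i\nabla-a)\psi\|^2+\int dx\,\langle\psi(x)|V(x)|\psi(x)\rangle \tag{1}$$

on its maximal domain. The vector potential $a(x)$ is real and locally bounded, and $V(x)\ge0$ is a self-adjoint operator on the internal space. We make two assumptions:

- Each $x_j$ is $H$-bounded with relative bound zero.
- $\mathrm{Tr}\,e^{-\beta H}<\infty$ for all $\beta=1/k_BT>0$.

Both hold, for example, for a finite internal space and $V\ge c|x|^2$. The first implies that $|x|$ is also form bounded with bound zero. The letter $c$ denotes positive constants independent of $\beta$.

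Let $H(f)=H-f\cdot x$, with lowest eigenvalue $E_0(f)$. A MEWP at $X$ is a minimizer of

$$E_{\min}(X)=\inf\{h[\psi]:\ \|\psi\|=1,\ \langle\psi|x|\psi\rangle=X\}. \tag{2}$$

This number is finite, since any $X$ is reached by superposing $d+1$ localized packets with disjoint supports. The variational principle gives

$$E_{\min}(X)\ge\Gamma(X)\equiv\sup_f\,[E_0(f)+f\cdot X]. \tag{3}$$

We treat the two constraints together by writing

$$y=(1,x),\qquad Y=(1,X),\qquad \omega=(z,\zeta),\qquad L(\omega)=H-\omega\cdot y . \tag{4}$$

For real $\kappa\ne0$, the function $\kappa\cdot y$ vanishes at most on a hyperplane. Hence

$$(\kappa\cdot y)\psi=0\quad\Longrightarrow\quad\psi=0 . \tag{5}$$

### B. SFR density matrix and centroid density

We need three estimates, proved in Appendix A. First, if $\omega$ is real, $\|\psi\|=1$ and $L(\omega)\psi=0$, then

$$|\omega|\le c\,(1+h[\psi])^{5/2}. \tag{6}$$

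Next, let $W\ge0$ be bounded, let $K(\zeta)=H+W-\zeta\cdot x$, and let $e(f)$ be the lowest eigenvalue of $K(f)$. For $\zeta=f+ik$, $\kappa=(\lambda,k)$ and $f$ in a bounded set,

$$\|[K(\zeta)-e(f)-i\lambda]\psi\|\ge(c|\kappa|^{2/5}-1)\|\psi\|, \tag{7}$$

$$\|e^{-tK(\zeta)}\|\le e^{\pi/2-t[e(f)+g(k)]},\qquad \|e^{-tK(\zeta)}\|_1\le \|e^{-tK(\zeta)/2}\|\;\mathrm{Tr}\,e^{-tK(f)/2}. \tag{8}$$

Here $g(k)=\max(c|k|^{2/5}-1,0)$, and $\|\cdot\|_1$ is the trace norm.

By Eq. (8) with $W=0$, the SFR density matrix

$$\sigma(X)=\Big(\frac{\beta}{2\pi}\Big)^d\int dk\;e^{-\beta\zeta\cdot X}e^{-\beta H(\zeta)},\qquad \zeta=f+ik, \tag{9}$$

converges in trace norm. It is self-adjoint and, by Cauchy's theorem, independent of $f$. Fourier inversion gives $e^{-\beta H(f)}=\int dX\,\sigma(X)e^{\beta f\cdot X}$. This is the relation of Ref. [5], and it identifies $\sigma(X)$ with the fixed centroid path integral.

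The centroid density is $C(X)=\mathrm{Tr}\,\sigma(X)$. Since it may be negative, we define the ECP by

$$|C(X)|=(2\pi\beta)^{-d/2}e^{-\beta F_{ecp}(X)} . \tag{10}$$

### C. Reduction to a finite dimensional integral

Fix $X$ and abbreviate $E_{\min}=E_{\min}(X)$. Choose $R>1+2E_{\min}$ that also exceeds the bound in Eq. (6) for $h[\psi]=2E_{\min}$. Let $\mathcal B=[-R,R]^{d+1}$. For a cutoff $E_c\ge E_{\min}+1$, define

$$W=\max(E_c-H,0),\qquad B(\omega)=L(\omega)+W .$$

The operator $W$ has finite rank $N$. Since $H+W\ge(H+E_c)/2$, we can choose $E_c$ so large that $B(\omega)\ge1$ on $\mathcal B$. Equation (7) then gives $\|B(\omega+i\kappa)^{-1}\|\le c(1+|\kappa|)^{-2/5}$ for $\omega\in\mathcal B$.

On the range of $W$, identified with $\mathbb C^N$, we introduce the Birman–Schwinger matrices

$$S(\omega)=W^{1/2}B(\omega)^{-1}W^{1/2},\qquad M(\omega)=1-S(\omega). \tag{11}$$

They are bounded and holomorphic for $\mathrm{Re}\,\omega\in\mathcal B$. For real $\omega$, the operators $M$ and $L$ have the same numbers of negative and of zero eigenvalues. Indeed, $L=B^{1/2}(1-B^{-1/2}WB^{-1/2})B^{1/2}$, and $B^{-1/2}WB^{-1/2}$ has the same nonzero spectrum as $S$.

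For $\varphi\in\mathbb C^N$, let $\Phi(\varphi,\omega)=\omega\cdot Y+\varphi^\dagger M(\omega)\varphi$. Completing the square gives, for $\omega\in\mathcal B$,

$$\Phi(\varphi,\omega)=\min_\psi\Big\{h[\psi]+\|W^{1/2}\psi-\varphi\|^2+\omega\cdot\big(Y-\langle\psi|y|\psi\rangle\big)\Big\}. \tag{12}$$

The unique minimizer is $\psi=B(\omega)^{-1}W^{1/2}\varphi$. The vector $\psi'=B(\omega+i\kappa)^{-1}W^{1/2}\varphi$ satisfies $\mathrm{Re}\langle W^{1/2}\varphi|\psi'\rangle=\langle\psi'|B(\omega)|\psi'\rangle$. Therefore

$$\mathrm{Re}\,\Phi(\varphi,\omega+i\kappa)=\Phi(\varphi,\omega)+\langle\psi'-\psi|B(\omega)|\psi'-\psi\rangle . \tag{13}$$

At $\omega_*=(-1,0)$ we have $L\ge1$, so $M(\omega_*)>0$. By Eq. (13), $M$ has a positive Hermitian part on the whole plane $\omega_*+i\kappa$. On that plane, with $J=3d+5$,

$$L^{-1}=\sum_{j=0}^{J}B^{-1}(WB^{-1})^j+\frac{A(\omega)}{\det M(\omega)},\qquad A=B^{-1}W^{1/2}S^J\,(\mathrm{adj}\,M)\,W^{1/2}B^{-1}, \tag{14}$$

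where $\mathrm{adj}\,M$ is the adjugate matrix. This follows from $L^{-1}=B^{-1}+B^{-1}W^{1/2}M^{-1}W^{1/2}B^{-1}$ by expanding $M^{-1}$ to order $J$. For $\mathrm{Re}\,\omega\in\mathcal B$, the amplitude $A$ is holomorphic and $\|A\|_1\le c(1+|\kappa|)^{-2(J+2)/5}$. Thus both $A$ and $\zeta A$ are integrable in $\kappa$.

We now invert the Laplace transform in $z$ to obtain $e^{-\beta H(ik)}$. The $j$th term of the sum becomes the Dyson term

$$\int_{t_0+\dots+t_j=\beta}e^{-t_0K(ik)}W\cdots We^{-t_jK(ik)} .$$

For $\beta\ge1$, Eq. (8) bounds its trace norm by $c\beta^je^{-\beta[E_c+g(k)/2]}$. In the last term of Eq. (14) we use $1/\det M=(\beta/\pi)^N\int d\varphi\,e^{-\beta\varphi^\dagger M\varphi}$. Inserting both into Eq. (9), we obtain

$$\sigma(X)=\frac{\beta^{d+N}}{(2\pi)^{d+1}\pi^N}\int_{\mathbb C^N}d\varphi\int_{\mathbb R^{d+1}}d\kappa\;A(\omega)\,e^{-\beta\Phi(\varphi,\omega)}+O(\beta^{d+J}e^{-\beta E_c}), \tag{15}$$

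with $\omega=\omega_*+i\kappa$. The integral converges absolutely.

The determinant has disappeared from the denominator. Hence, *separately for each $\varphi$, Cauchy's theorem allows us to replace $\omega_*$ by any point of $\mathcal B$.*

### D. Variational meaning of the exponent

For each $\varphi$ we move the contour to a point $\omega_\varphi$ that attains

$$U(\varphi)=\max_{\omega\in\mathcal B}\Phi(\varphi,\omega). \tag{16}$$

By Eq. (13), the inner integral in Eq. (15) then has trace norm at most $c\,e^{-\beta U(\varphi)}$.

The function $U$ is continuous and $U(\varphi)\ge\Phi(\varphi,\omega_*)\ge c|\varphi|^2-1$, so it has a minimum. If $\psi$ satisfies the constraints in Eq. (2), Eq. (12) gives $U(W^{1/2}\psi)\le h[\psi]$. Therefore $\min U\le E_{\min}$.

Let $\varphi$ be a minimizer. It is nonzero, because $U(0)\ge R$. With $\psi=B^{-1}W^{1/2}\varphi$,

$$\partial_\omega\Phi=Y-\langle\psi|y|\psi\rangle,\qquad \partial_{\omega_i}\partial_{\omega_j}\Phi=-2\,\mathrm{Re}\langle y_i\psi|B^{-1}|y_j\psi\rangle . \tag{17}$$

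The second matrix is negative definite by Eq. (5). The maximizer $\omega_\varphi$ is thus unique, and $U$ is differentiable with gradient $\partial_\varphi\Phi(\varphi,\omega_\varphi)$. At the minimum, $M(\omega_\varphi)\varphi=0$, which means

$$\varphi=W^{1/2}\psi,\qquad L(\omega_\varphi)\psi=0 .$$

At a maximum over the cube, each nonzero component of $\partial_\omega\Phi$ forces the corresponding $\omega_j$ to equal $\pm R$, with the same sign. Equation (12) becomes

$$U(\varphi)=h[\psi]+R\sum_j\big|Y_j-\langle\psi|y_j|\psi\rangle\big|\le E_{\min}. \tag{18}$$

It follows that $\|\psi\|^2>1/2$ and $h[\psi]/\|\psi\|^2\le2E_{\min}$. By Eq. (6) and the choice of $R$, the point $\omega_\varphi$ is interior to $\mathcal B$. Then $\partial_\omega\Phi=0$, so $\psi$ satisfies the constraints. We conclude that $\psi$ is a MEWP and that $\min U=E_{\min}$.

Conversely, if $\psi_0$ is a MEWP, then $\varphi_0=W^{1/2}\psi_0$ minimizes $U$. Uniqueness in Eq. (12) identifies $\psi_0$ with $B^{-1}W^{1/2}\varphi_0$. The minimizers of $U$ are therefore in one-to-one correspondence with the MEWP's.

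Finally, $\int d\varphi\,e^{-\beta U}\le e^{-(\beta-1)E_{\min}}\int d\varphi\,e^{-U}$ for $\beta\ge1$. We have proved:

**Theorem 1.** *At every $X$ a MEWP exists, and each MEWP is an eigenstate of $H(f)$ for some real $f$. There are constants $c$ and $q$ such that, for $\beta\ge1$,*

$$|C(X)|\le\|\sigma(X)\|_1\le c\,\beta^{q}e^{-\beta E_{\min}(X)} . \tag{19}$$

### E. Low temperature expansion

Let $\psi_0$ be a MEWP and let $\omega_0=(z_0,f)$ be its multiplier, so that $L(\omega_0)\psi_0=0$. Let $n$ be the number of eigenvalues of $H(f)$ strictly below $z_0$, counted with multiplicity. By a time reversal $\Theta$ we mean an antiunitary operator that commutes with $H$ and $x$ and satisfies $\Theta^2=\pm1$. We consider three cases.

- **I. Simple level.** The level $z_0$ is nondegenerate, and the only MEWP's are $e^{i\theta}\psi_0$.
- **II. Real doublet.** Here $\Theta^2=1$, the level is twofold and spanned by $\psi_0$ and $\Theta\psi_0$, and the only MEWP's are $e^{i\theta}\psi_0$ and $e^{i\theta}\Theta\psi_0$.
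- **III. Kramers doublet.** Here $\Theta^2=-1$, the level is twofold, and the only MEWP's are its unit vectors.

We call $X$ *regular* if one of these cases holds and the linearized equations

$$L(\omega_0)\eta=(\delta\omega\cdot y)\psi_0,\qquad \mathrm{Re}\langle y_j\psi_0|\eta\rangle=0\quad(j=0,\dots,d), \tag{20}$$

with real $\delta\omega$, are solved only by vectors $\eta$ tangent to the family of MEWP's. In case I, let $E(f)$ be the eigenvalue branch and $\chi=-\partial_f\partial_fE$ its susceptibility tensor. First order perturbation theory shows that regularity then means $\det\chi\ne0$.

The critical points of $\Phi$ satisfy $B\psi=W^{1/2}\varphi$, $\varphi=W^{1/2}\psi$ and $\langle\psi|y|\psi\rangle=Y$. Linearizing these equations gives Eq. (20), with $\delta\varphi=W^{1/2}\eta$. Since $\partial_\omega^2\Phi$ is invertible, the Hessians of $\Phi$ and $U$ have isomorphic kernels. At a regular $X$, the Hessian of $U$ is therefore positive definite transversally to its set of minimizers.

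Values of $\varphi$ outside a neighborhood of this set give an exponentially smaller contribution to Eq. (15). Inside a small neighborhood, $\omega_\varphi$ is interior to $\mathcal B$ and analytic in $\varphi$. The last term of Eq. (13) is at least $\|\psi'-\psi\|^2$. This is positive for $\kappa\neq0$ by Eq. (5), and tends to $\|\psi\|^2$ as $|\kappa|\to\infty$. Thus any region $|\kappa|\ge\delta>0$ is exponentially smaller too. In the remaining region,

$$\Phi(\varphi,\omega_\varphi+i\kappa)=U(\varphi)-\tfrac12\,\kappa\cdot(\partial_\omega^2\Phi)\,\kappa+O(|\kappa|^3). \tag{21}$$

The real part of this phase is minimal exactly on a compact manifold of stationary points. The transverse Hessian there is real and positive definite. Laplace's method for complex phases, applied on transverse slices, gives a complete expansion in powers of $1/\beta$ with the usual Gaussian leading term [15]. Its remainders are bounded by finitely many derivatives of the amplitude, so it holds in trace norm.

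The leading terms are computed in Appendix B. The result is:

**Theorem 2.** *At a regular $X$ there is an asymptotic expansion in trace norm,*

$$\sigma(X)\sim\beta^{\alpha}e^{-\beta E_{\min}(X)}\Big(s\,c_0\,\rho+\sum_{j\ge1}\beta^{-j}\sigma_j\Big),\qquad c_0>0, \tag{22}$$

*with the following values:*

| case | $\alpha$ | sign $s$ | $\rho$ |
|---|---|---|---|
| I | $d/2$ | $(-1)^n$ | $\lvert\psi_0\rangle\langle\psi_0\rvert$ |
| II | $d/2-1$ | $(-1)^{n+1}$ | $\frac12(\lvert\psi_0\rangle\langle\psi_0\rvert+\lvert\Theta\psi_0\rangle\langle\Theta\psi_0\rvert)$ |
| III | $d/2$ | $+1$ | $\frac12(\lvert\psi_0\rangle\langle\psi_0\rvert+\lvert\Theta\psi_0\rangle\langle\Theta\psi_0\rvert)$ |

*In case I, $\chi$ has exactly $2n$ negative eigenvalues and $c_0=(2\pi)^{-d/2}(\det\chi)^{-1/2}$. In all three cases $C(X)$ has sign $s$ at sufficiently low temperature, and*

$$F_{ecp}=E_{\min}+O(\beta^{-1}\ln\beta),\qquad \|\sigma/C-\rho\|_1=O(\beta^{-1}),\qquad \nabla F_{ecp}=f+O(\beta^{-1}). \tag{23}$$

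The last relation follows from the same proof, because differentiation in $X$ multiplies the amplitude by $-\beta\zeta$.

### F. Transversal level crossings

Let $P$ project onto a level of $H(f)$. We call the level *transversal* if the operators $P,Px_1P,\dots,Px_dP$ span, over the reals, all the allowed Hermitian operators on its range. If the system has a time reversal, the allowed operators are those that commute with $\Theta$. Otherwise all are allowed.

This condition says that the crossing has the codimension of the von Neumann–Wigner rule [16]. Simple levels and Kramers doublets always satisfy it. The dimension count in Appendix C shows that cases I–III are then the only ones that occur on a set of positive volume:

**Theorem 3.** *Apart from a set of Lebesgue measure zero, every $X$ whose MEWP's all belong to transversal levels is regular. In particular, if all level crossings of $H(f)$ are transversal, then Eqs. (22) and (23) hold for almost every $X\in\mathbb R^d$.*

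## III. PHYSICAL IMPLICATIONS

### A. Nondegenerate ground states

Suppose that a nondegenerate ground state of $H(f)$ has mean position $X$. It is the unique MEWP, because $h[\psi]=\langle\psi|H(f)|\psi\rangle+f\cdot X$ under the constraints. Second order perturbation theory and Eq. (5) give $\chi>0$. Case I applies with $n=0$, whatever the phases of the path weight.

Let $\Omega_j^2$ be the eigenvalues of $\chi^{-1}$. Restoring $\hbar$, we find

$$F_{ecp}(X)=E_{\min}(X)-k_BT\sum_{j=1}^d\ln(\beta\hbar\Omega_j)+O(T^2). \tag{24}$$

For a locally integrable scalar potential and $a=0$, the ground state is always nondegenerate, by the Perron–Frobenius theorem. The concave function $E_0(f)+f\cdot X$ tends to $-\infty$ at large $f$, as is seen by applying Eq. (3) at the vertices of a simplex around $X$. At its maximum, the ground state has mean position $X$.

Equation (24) thus holds at every $X$ in the setting of Ref. [5]. This proves the limit proposed there, with all corrections and with trace norm convergence of the density matrix. The leading term in this positive case is a local limit theorem of the known type [7].

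### B. Negative centroid density of a Jahn–Teller doublet

Let $\tau_j$ be the Pauli matrices. For $d=2$ and small $\gamma>0$, consider, up to an additive constant,

$$H=\tfrac12p^2+\tfrac12x^2-\gamma(x_1\tau_1+x_2\tau_3). \tag{25}$$

This Hamiltonian is real, and we take $\Theta$ to be complex conjugation. Its two lowest states are separated from the rest. They are degenerate, because $H$ also commutes with the product of $\tau_2\Theta$ and spatial inversion, whose square is $-1$. Rotational symmetry and first order perturbation theory give, in a real basis of the doublet,

$$Px_1P=v\tau_1,\qquad Px_2P=v\tau_3,\qquad v=\gamma+O(\gamma^2).$$

For $|X|<v$, the MEWP's are the two complex conjugate states of the doublet with $\langle\tau_1\rangle=X_1/v$ and $\langle\tau_3\rangle=X_2/v$. They have $f=0$ and $n=0$.

Equation (20) requires $P(\delta\omega\cdot y)P\psi_0=0$. A real $2\times2$ matrix that annihilates both $\psi_0$ and $\Theta\psi_0$ vanishes, so $\delta\omega=0$. Then $\eta$ lies in the doublet, where the three independent constraints leave only the direction $i\psi_0$. Hence case II applies.

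*At every point of the disk $|X|<v$, the centroid density is negative at sufficiently low temperature.* The normalized SFR density matrix converges there to the mixed state $\frac12[1+(X_1\tau_1+X_2\tau_3)/v]$ of the doublet.

### C. A nonconvex limit given by excited states

For $d=3$ and small $\gamma>0$, consider a spin in an inhomogeneous field,

$$H=\tfrac12p^2+\tfrac12x^2-\gamma\,x\cdot\tau . \tag{26}$$

The ground level is a doublet of angular momentum $1/2$ and energy $E_0$. On it, $PxP=v\tau$ with $v=\gamma+O(\gamma^2)$. Its mixtures reach every $|X|\le v$, so $\Gamma(X)=E_0$ on this ball. Its pure states reach only the sphere $|X|=v$.

A small force splits the doublet into the levels $\epsilon(\pm|f|)$, where

$$\epsilon(t)=E_0+vt-\tfrac12\chi_0t^2+O(t^3),\qquad\chi_0>0 .$$

The lower state has $|\langle x\rangle|>v$, and the upper state has $|\langle x\rangle|=v-\chi_0|f|+O(|f|^2)$. For $|X|$ slightly below $v$, exactly one small force gives an upper state with mean position $X$.

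This state is the MEWP. To see it, note that its energy tends to $E_0$ as $|X|\to v$. Any MEWP therefore converges, along subsequences, to a ground state of $H$. Its multiplier is bounded by Eq. (6), and Eq. (5) forces it to converge to $(E_0,0)$. The MEWP thus belongs to the split doublet, where only the upper state has the required position.

The eigenvalues of $\chi$ are $-\epsilon''$ and, twice, $-\epsilon'/|f|$. None vanishes, so case I applies with $n=1$. In a shell inside the sphere, we obtain

$$\lim_{T\to0}F_{ecp}(X)=E_0+\frac{(v-|X|)^2}{2\chi_0}+O\big((v-|X|)^3\big)>\Gamma(X). \tag{27}$$

*In this shell the limiting ECP is nonconvex, the centroid density is negative at low temperature, and the normalized SFR density matrix converges to an excited state of $H(f)$.*

### D. A crossing that is not transversal

Transversality cannot be dropped from Theorem 3. For $d=1$ and $V=\frac12(x-v\tau_3)^2$, superpositions give $E_{\min}=1/2$ for $|X|\le v$. The centroid density is a sum of two Gaussians, and $F_{ecp}\to\frac12+\frac12(v-|X|)^2$. The bound of Theorem 1 holds but is not attained for $|X|<v$, because the conserved quantity $\tau_3$ decouples the two wells.

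## IV. SUMMARY

The relation between the centroid density and the MEWP's found in Ref. [5] extends to systems without a positive path weight. The pure state energy $E_{\min}$ always bounds the decay of the centroid density. For transversal crossings it gives the exact rate almost everywhere, even where it differs from the Legendre transform. The sign depends only on the number of levels below the MEWP and on whether its level is simple, a real doublet or a Kramers doublet.

These results concern a fixed system and a fixed centroid position, and the constants are not uniform in the number of particles. Transversality is a hypothesis to be checked for each Hamiltonian. We have not addressed the accuracy of centroid dynamics in real time.

## APPENDIX A: ESTIMATES FOR COMPLEX FORCES

Let $\|\psi\|=1$ and $h[\psi]\le b^2/2$, with $b\ge1$. Form boundedness gives $\langle|x|\rangle\le cb^2$. Let $u=\kappa\cdot y=\lambda+k\cdot x$ with $k\ne0$. (For $k=0$, only the bounds on $\lambda$ below are needed.)

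The derivative of the marginal density of $\psi$ along $k$ has $L^1$ norm at most $2\|(-i\nabla-a)\psi\|\le2b$. This density is therefore at most $b$. The slab $|u|\le|k|/4b$ has width $1/2b$, so its probability is at most $1/2$.

Let $\theta(x)$ be $4bu/|k|$ truncated to $[-1,1]$. Then $\theta u\ge0$, $|\nabla\theta|\le4b$, and

$$\langle\psi|\theta u|\psi\rangle\ge\frac{|k|}{8b},\qquad h[\theta\psi,\psi]=r+r' . \tag{A1}$$

Here $r$ is real with $|r|\le b^2/2$, and $r'$ is the term containing $\nabla\theta$, with $|r'|\le2b^2$.

If $H\psi=u\psi$, the scalar product with $\theta\psi$ gives $|k|\le20b^3$. The scalar product with $\psi$ then gives $|\lambda|\le cb^5$. This proves Eq. (6).

For Eq. (7), let $\varepsilon$ be the norm of $[K(f)-e(f)-iu]\psi$. The real part of its scalar product with $\psi$ allows us to take $b^2=c(1+\varepsilon)$. The imaginary part of its scalar product with $\theta\psi$ gives

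$$|k|/8b\le\varepsilon+\|W\|+2b^2,$$

so $|k|\le cb^3$. The imaginary part of its scalar product with $\psi$ gives $|\lambda|\le\varepsilon+c|k|b^2\le cb^5$. Hence $|\kappa|\le c(1+\varepsilon)^{5/2}$, which is Eq. (7).

Wei's theorem [17] states that an m-accretive operator $Z$ on a Hilbert space satisfies $\|e^{-tZ}\|\le e^{\pi/2-t\Psi}$. Here $\Psi$ is the infimum of $\|(Z-i\lambda)\psi\|$ over real $\lambda$ and unit vectors $\psi$. Taking $Z=K(\zeta)-e(f)$ gives the first part of Eq. (8).

By Trotter's formula, $e^{-tK(\zeta)}$ is the strong limit of $(e^{-tK(f)/m}e^{itk\cdot x/m})^m$. Hölder's inequality for trace ideals gives $\|e^{-tK(\zeta)}\|_1\le\mathrm{Tr}\,e^{-tK(f)}$. The second part of Eq. (8) follows by splitting $t$ into two halves. The semigroup is holomorphic in $\zeta$ [18] and locally bounded in trace norm, so it is holomorphic in that norm.

## APPENDIX B: EVALUATION OF THE LEADING TERMS

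Write $\varphi=(\varphi_1,\varphi_2)$, with $\varphi_1$ in the kernel of $M(\omega_0)$ and $\varphi_2$ in its orthogonal complement. Near $\omega_0$ the block $M_{22}$ is invertible. By Sec. II C, $\det M_{22}(\omega_0)$ has sign $(-1)^n$. The Schur complement $G=M_{11}-M_{12}M_{22}^{-1}M_{21}$ vanishes at $\omega_0$.

We complexify the real and imaginary parts of $\varphi$ and set

$$\tilde\varphi_2=\varphi_2+M_{22}^{-1}M_{21}\varphi_1,\qquad \tilde\varphi_2^\dagger=\varphi_2^\dagger+\varphi_1^\dagger M_{12}M_{22}^{-1}.$$

This holomorphic change of variables has unit Jacobian, and

$$\Phi=\omega\cdot Y+\varphi_1^\dagger G(\omega)\varphi_1+\tilde\varphi_2^\dagger M_{22}(\omega)\tilde\varphi_2 . \tag{B1}$$

Let $D$ be the restriction of $B(\omega_0)^{-1}W^{1/2}$ to the kernel, so that $D\varphi_0=\psi_0$. On the kernel, $S(\omega_0)=1$.

If the minimizers form a manifold of dimension $m$, an amplitude that does not vanish on it contributes to Eq. (15) at order $\beta^{(d+m-1)/2}e^{-\beta E_{\min}}$.

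**Case I.** Here $m=1$ and $A(\omega_0)=\det M_{22}\,|\psi_0\rangle\langle\psi_0|/|\varphi_0|^2$. The scalar $G$ vanishes when $z=E(\zeta)$, and $\partial_zG(\omega_0)=-|\varphi_0|^{-2}$. Thus $G=-\mu(\omega)\,z'$, with $z'=z-E(\zeta)$ and $\mu(\omega_0)=|\varphi_0|^{-2}$.

We replace $|\varphi_1|$ by $w=\mu|\varphi_1|^2$ and $z$ by $z'$. The Jacobian at the minimum is $2/|\varphi_0|$, and

$$\Phi=E(\zeta)+\zeta\cdot X+z'(1-w)+\tilde\varphi_2^\dagger M_{22}\tilde\varphi_2 . \tag{B2}$$

Let $\Delta$ be the modulus of the transverse Hessian determinant of $\Phi$ in the original real variables. It equals the transverse determinant of Eq. (21). From Eq. (B2),

$$\Delta^{1/2}=2^N|\varphi_0|^{-1}\,|\det M_{22}|\,|\det\chi|^{1/2}.$$

The circle of minimizers has length $2\pi|\varphi_0|$. The leading term of $e^{\beta E_{\min}}\sigma(X)$ is

$$\frac{\beta^{d+N}}{(2\pi)^{d+1}\pi^N}\;2\pi|\varphi_0|\Big(\frac{2\pi}{\beta}\Big)^{N+d/2}\frac{A(\omega_0)}{\Delta^{1/2}}=(-1)^n\Big(\frac{\beta}{2\pi}\Big)^{d/2}\frac{|\psi_0\rangle\langle\psi_0|}{|\det\chi|^{1/2}} .$$

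The transverse Hessian of $\Phi$ has $d+1$ negative eigenvalues, since $\partial_\omega^2\Phi<0$ and $U$ has a nondegenerate transverse minimum. By Eq. (B2), this number also equals $2n+1$ plus the number of positive eigenvalues of $\chi$. Hence $\chi$ has $2n$ negative eigenvalues.

**Doublets.** Now $A(\omega_0)=0$. Block inversion of $M$ shows that $A=\sum_{ij}A_{ij}(\omega)G_{ij}(\omega)$ with holomorphic coefficients. These can be chosen so that, for every $2\times2$ matrix $G'$,

$$\sum_{ij}A_{ij}(\omega_0)G'_{ij}=\det M_{22}\;D\,(\mathrm{adj}\,G')\,D^\dagger . \tag{B3}$$

Let $\xi$ be a holomorphic vector field that acts only on $\varphi_1$ in the variables of Eq. (B1). The form $(\mathrm{div}\,\xi-\beta\,\xi\Phi)\,e^{-\beta\Phi}d\varphi\,d\omega$ is exact, and remains so after multiplication by a holomorphic function of $\omega$. By Stokes' theorem on the localized contour, we may replace $\xi\Phi$ by $\beta^{-1}\mathrm{div}\,\xi$ in the amplitude. The boundary terms are exponentially smaller.

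**Case II.** In a real basis $G$ is symmetric. Then $\varphi_1^\dagger G\varphi_1=\mathrm{tr}(Q^TGQ)$, where $Q$ has columns $\mathrm{Re}\,\varphi_1$ and $\mathrm{Im}\,\varphi_1$. This matrix is invertible near the minimizers, because $\psi_0$ and $\Theta\psi_0$ are independent. The field $\xi_{ij}=\frac12\sum_l(Q^{-1})_{lj}\,\partial/\partial Q_{il}$ satisfies

$$\xi_{ij}\Phi=G_{ij},\qquad \mathrm{div}\,\xi_{ij}=-\tfrac12\big[(QQ^T)^{-1}\big]_{ij}.$$

At the minimizers $DQQ^TD^\dagger=\rho$. By Eq. (B3), the amplitude there becomes

$$-\frac{\det M_{22}}{2\beta\,(\det Q)^2}\;\rho .$$

With $m=1$, this gives the second row of the table.

**Case III.** For real $\omega$, the matrix $G$ is Hermitian and commutes with $\Theta$, so it is a scalar. By analyticity the same holds for complex $\omega$. Let $\xi$ be the Euler field of $\mathbb R^4$ divided by $2|\varphi_1|^2$. Then $\xi\Phi=G$ and $\mathrm{div}\,\xi=|\varphi_1|^{-2}$.

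The compression of $W$ to the doublet is also a scalar, so $DD^\dagger=2\rho/|\varphi_0|^2$. The amplitude at the minimizers becomes $2\det M_{22}\,\rho/(\beta|\varphi_0|^4)$. Here $m=3$, and $n$ is even by Kramers' theorem. This gives the third row.

## APPENDIX C: ALMOST EVERY CENTROID POSITION

Consider a transversal level of multiplicity $l$ at $\omega_0$. For nearby real $\omega$, the kernel of $L(\omega)$ has dimension $l$ exactly when the Schur complement of $L(\omega)$ on this level vanishes. The differential of that complement is $-P(\delta\omega\cdot y)P$, which maps onto the allowed matrices. These $\omega$ therefore form an analytic manifold of dimension $d+1-\nu$, where $\nu$ is the dimension of the space of allowed matrices.

Over this manifold, let $\Sigma$ be the bundle of unit vectors in the kernel. We take it modulo phases or, if $\Theta^2=-1$, modulo the unit quaternions generated by $i$ and $\Theta$. The dimensions are:

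| symmetry | $\nu$ | fiber | $\dim\Sigma$ |
|---|---|---|---|
| none | $l^2$ | $2l-2$ | $d-(l-1)^2$ |
| $\Theta^2=1$ | $l(l+1)/2$ | $2l-2$ | $d-(l-1)(l-2)/2$ |
| $\Theta^2=-1$, $l$ even | $l(l-1)/2$ | $2l-4$ | $d-(l-2)(l-3)/2$ |

Countably many such manifolds cover all transversal levels. The mean position is a smooth map $\Sigma\to\mathbb R^d$. We discard three sets of measure zero:

- the images of all $\Sigma$ of dimension less than $d$;
- the images of the real vectors in real doublets, which form hypersurfaces in $\Sigma$;
- the critical values of the remaining maps, which are negligible by Sard's theorem.

At any remaining $X$, each MEWP in a transversal level belongs to a simple level, is a nonreal vector in a real doublet, or belongs to a Kramers doublet.

In each of these cases, the solvability condition $P(\delta\omega\cdot y)P\psi_0=0$ of Eq. (20) forces $P(\delta\omega\cdot y)P=0$. A solution of Eq. (20) thus defines a tangent vector to $\Sigma$ that does not change the mean position. Since $X$ is not a critical value, this vector vanishes, and $\eta$ is a symmetry direction.

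It remains to prove uniqueness. Away from critical points, the mean position map has countably many smooth local inverses. Along each one, the energy $\mathcal E_i(X)$ has gradient $f_i(X)$, because $\delta h=\omega\cdot\delta\langle y\rangle$ at an eigenstate. The set where $\mathcal E_i=\mathcal E_j$ and $f_i\ne f_j$ is a hypersurface, and we discard all such sets.

All MEWP's then have the same $f$ and the same $z_0=E_{\min}-f\cdot X$, so they lie in one level. For a simple level or a Kramers doublet this is case I or III. In a real doublet, transversality implies that $X$ determines the real part of $|\psi_0\rangle\langle\psi_0|$. This fixes $\psi_0$ up to a phase and $\Theta$, which is case II. Theorem 3 follows.
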